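\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Deformations of the 3D cigar soliton]{Infinitesimal deformations of the
cigar soliton in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and He stated that every deformation of the 3D cigar soliton through complete
gradient steady Ricci solitons with circle symmetry has non-essential first
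variation. By a short argument that needs no symmetry, we show that, modulo
diffeomorphisms and scalings, all first variations lie on one explicit ray.
Rigidity therefore holds for two-sided deformations, and in general it holds
exactly when one number vanishes. We also construct a smooth one-sided deformation
with circle symmetry that is tangent to the ray. Thus the original statement is
false, and the corrected one is sharp.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{soliton} we mean a complete Riemannian metric together with a function
$f$ such that
\begin{equation}\label{soliton}
\Ric=\nabla^2f .
\end{equation}
The basic example is Hamilton's cigar $N$ \cite{Ha2}, the plane $\Real^2$ with
\[
g_N=\frac{4|dy|^2}{1+|y|^2},\qquad f=\log(1+|y|^2).
\]
The \emph{3D cigar soliton} is $M=N\times\Real$ with $g=g_N+dx^2$ and the same $f$.
In dimension three, Brendle \cite{Br} proved that the Bryant soliton is the only
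nonflat noncollapsed example up to scaling. Lai \cite{La1,La2} later found
collapsed, positively curved examples, the flying wings predicted by Hamilton.

A \emph{deformation} of the 3D cigar soliton is a family of solitons $(g(t),f(t))$
on $M$, $0\le t<\eps$, which starts at $(g,f)$ and whose difference quotients at
$t=0$ converge in $C^\infty_{\rm loc}$. Following Cao and He \cite{CH}, its first
variation $h=g'(0)$ is \emph{non-essential} if it is also the first variation of a
family $c(t)\varphi_t^*g$, with $c(t)>0$ and $\varphi_t$ diffeomorphisms. Their
\emph{circle symmetry conditions} ask that each $g(t)$ have a nontrivial Killing
field and that its scalar curvature attain a maximum. Theorem 1.1 of \cite{CH}
asserts that $h$ is non-essential under these conditions.

That assertion is false, so it cannot be given a simpler proof. We prove the
following sharp replacement, and then a counterexample.

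\begin{thm}\label{main}
Let $h$ be the first variation of any deformation of the 3D cigar soliton. There
are constants $\mu\ge0$, $a\in\Real$ and a vector field $X$ such that
\begin{equation}\label{decomp}
h=-2\mu f\,dx^2+ag+\Lie_Xg .
\end{equation}
Moreover, $\frac{d}{dt}\big|_{t=0}\Ric_{g(t)}(\pd_x,\pd_x)=\mu e^{-f}$, and $h$ is
non-essential if and only if $\mu=0$. This is always the case for a two-sided
deformation, that is, one defined for $|t|<\eps$ and differentiable at $t=0$.
\end{thm}

\begin{thm}\label{counter}
There is a deformation of the 3D cigar soliton, smooth on $M\times[0,\eps)$, which
satisfies the circle symmetry conditions and has $\mu=1$. Its first variation is
essential.
\end{thm}

\begin{remark}
The error in \cite{CH} (we refer to the arXiv version) is in the last step of
Section~4. In the notation used there, it remains to exclude
\[
V=-\frac{8\sqrt2}{(4-r^2)^2}-\frac{\sqrt2\log(4-r^2)}{4-r^2}+\frac{A(x)}{4-r^2}
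\]
as a solution of $E(V)=0$. The value given for $E(V)$ omits the contribution of
$A''$. The correct value is
\[
E(V)=\frac{16(4+r^2)}{4-r^2}\,\bigl(A''(x)-\sqrt2\bigr),
\]
which vanishes for $A=x^2/\sqrt2$.
\end{remark}

\begin{remark}
Lai obtains her solitons as subsequential limits, which gives no regularity in the
parameter; see the discussion after Theorem~1.2 in \cite{La2}. For this reason we
construct the family in Theorem~\ref{counter} directly.
\end{remark}

From \cite{CH} we take the idea that curvatures which vanish on $M$ have
nonnegative first variation. There the resulting positive function is studied
through a coordinate reduction and the Martin boundary of a negatively curved
surface. Here we divide by the scalar curvature $R$ of the cigar. Since
$\int_NR<\infty$, the classical cutoff argument for Liouville theorems
\cite{CY,BCN} then shows that the quotient is constant. For Theorem~\ref{counter}
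we adapt the approach of Haragus and Scheel \cite{HS}, who bend a planar
reaction--diffusion front into a corner by reducing to a quadratic ordinary
differential equation for its slope. We use DeTurck's gauge \cite{DT} and the
weighted spaces familiar from the stability theory of solitons \cite{De}.

Section~2 contains the background and the Liouville lemma, and Section~3 treats the
linearized equation. Theorem~\ref{main} follows in Section~4. Section~5 is needed
only for Theorem~\ref{counter}.

\section{Preliminaries}

Write $\Delta_f=\Delta+\nabla_{\nabla f}$ and $G=\frac12Rg-\Ric$. In dimension three
the value of $G$ on a unit vector is the sectional curvature of the orthogonal
plane. Let $G^\#$ be the cofactor tensor of $G$. We use the following known facts.

\begin{thm}\label{known}
On a three-dimensional soliton, $G\ge0$, the function $R+|\nabla f|^2$ is constant,
and
\begin{equation}\label{ham}
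\nabla R=-2\Ric(\nabla f),\qquad \Delta_fG+2(G^2+G^\#)=0 .
\end{equation}
\end{thm}

The inequality is \cite[Corollary 2.4]{Ch}, applied to the Ricci flow generated by
the complete vector field $\nabla f$ \cite{Zh}. The identities are local
consequences of \eqref{soliton}; the last is Hamilton's curvature evolution
equation \cite{Ha1}.

From now on, unmarked quantities refer to the 3D cigar soliton, on which
\begin{equation}\label{cigar}
\begin{gathered}
R=e^{-f}=\Delta f=1-|\nabla f|^2,\qquad \Ric=\tfrac12Rg_N,\qquad G=\tfrac12R\,dx^2,\\
\Delta_fR+R^2=0,\qquad \int_NR\,dA=4\pi .
\end{gathered}
\end{equation}
We write $\delta$ for first variations. A pair $(h,v)$ is a \emph{linearized
soliton} if $(g+sh,f+sv)$ satisfies \eqref{soliton} modulo $s^2$. We call
$h=ag+\Lie_Xg$ \emph{trivial}; it forms a linearized soliton with $v=Xf$. Define
\[
T(h)=\delta G|_{TN}.
\]
For trivial $h$ we have $\delta G=\Lie_XG$ and $\delta\Ric=\Lie_X\Ric$, so
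$T(h)=0$ and $\delta\Ric(\pd_x,\pd_x)=0$.

The metric $g_N+\phi^2dx^2$, with $\phi=\phi(y,x)$, has Ricci tensor
$\Ric_N-\phi^{-1}\nabla_N^2\phi-\phi(\Delta_N\phi)dx^2$. Hence
\begin{equation}\label{lapse}
\delta\Ric=\nabla_N^2\psi+(\Delta_N\psi)\,dx^2\qquad\text{for }h=-2\psi\,dx^2 .
\end{equation}

\begin{example}\label{ex}
Let $h_0=-2f\,dx^2$ and $v_0=f+\frac12x^2$. By \eqref{cigar} and \eqref{lapse},
\[
\delta\Ric=\tfrac12Rg_N+R\,dx^2=\nabla^2v_0-|\nabla f|^2dx^2=\delta(\nabla^2f).
\]
So $(h_0,v_0)$ is a linearized soliton. Since $\delta R=2R$, we get
$T(h_0)=\frac12Rg_N$.
\end{example}

\begin{lemma}\label{liouville}
If $u\ge0$ is smooth on $M$ and $\Delta_fu+Ru\le0$, then $u$ is a constant multiple
of $R$. In particular $\Delta_fu+Ru=0$.
\end{lemma}

\begin{proof}
Put $\phi=1+u/R$. Then
$\dive(R\nabla\phi)=\dive(\nabla u+u\nabla f)=\Delta_fu+Ru\le0$. Let $\chi$ equal
$1$ on a ball $B_\rho$, vanish outside $B_{2\rho}$, and satisfy
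$|\nabla\chi|\le2/\rho$. Multiplying by $\chi^2/\phi$, integrating by parts and
using Cauchy--Schwarz gives
\[
\int_MR\chi^2|\nabla\log\phi|^2\le4\int_MR|\nabla\chi|^2
\le\frac{16}{\rho^2}\cdot4\rho\int_NR\,dA .
\]
Let $\rho\to\infty$.
\end{proof}

\section{First variation of the 3D cigar soliton}

We first find the equation satisfied by $T$, and then show that $T$ determines $h$
up to trivial terms.

\begin{proposition}\label{Teq}
If $h$ is the first variation of a deformation, then $T=T(h)$ satisfies
\begin{equation}\label{T}
T\ge0,\qquad \Delta_fT+R\bigl((\Tr T)g_N-T\bigr)=0 .
\end{equation}
\end{proposition}

\begin{proof}
The sign follows from $G(t)\ge0$ and $G(0)|_{TN}=0$. Substitute
$G(t)=\frac12R\,dx^2+t\,\delta G+o(t)$ into the second identity of \eqref{ham} for
$(g(t),f(t))$, and restrict to $TN$.

A term in the drift Laplacian of $\frac12R\,dx\otimes dx$ survives the restriction
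only if both factors $dx$ are differentiated. It is then $O(t^2)$, because $dx$ is
$g$-parallel. Since $TN$ is also $g$-parallel, the Laplacian term in \eqref{ham}
contributes $t\Delta_fT+o(t)$.

In a $g(t)$-orthonormal frame adapted to $TN$,
\[
G(t)=\begin{pmatrix}tT+o(t)&O(t)\\O(t)&\frac12R+O(t)\end{pmatrix}.
\]
Thus on $TN$ we have $G(t)^2=O(t^2)$ and
$G(t)^\#=\frac12tR\bigl((\Tr T)g_N-T\bigr)+o(t)$.
\end{proof}

\begin{proposition}\label{trivial}
If $(h,v)$ is a linearized soliton and $T(h)=0$, then $h$ is trivial.
\end{proposition}

\begin{proof}
We compute with $(g+sh,f+sv)$ modulo $s^2$. Every identity obtained by
differentiating \eqref{soliton} remains valid in this sense. We are free to add
$(\Lie_Xg,Xf)$ to $(h,v)$.

\emph{Step 1: splitting off the line.} In this paragraph all quantities refer to
$(g+sh,f+sv)$. As $T(h)=0$, the tensor $G$ has rank one modulo $s^2$. So there is a
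unit vector field $e=\pd_x+sV$ with
\[
G=\tfrac12R\,e^\flat\otimes e^\flat,\qquad
\Ric=\tfrac12R\,(g+sh-e^\flat\otimes e^\flat).
\]
Hence the curvature tensor annihilates $e$, and $e(R)=-2\Ric(e,\nabla f)=0$.
Commuting derivatives in \eqref{soliton} now gives
$(\nabla_Y\Ric)(e,\cdot)=(\nabla_e\Ric)(Y,\cdot)$. For $Y\perp e$ this reads
\[
\nabla_Ye=\langle\nabla_ee,Y\rangle\,e .
\]
The two sides are orthogonal, so both vanish and $e$ is parallel.

In particular $e^\flat=dx+s\,d\psi$ for some function $\psi$, and $|e|=1$ gives
$dx(V)=-\pd_x\psi$. We can therefore choose $X$ with $\pd_xX=V$ and $dx(X)=-\psi$.
After adding $\Lie_Xg$ we have $e=\pd_x$ and $e^\flat=dx$, so $h(\pd_x,\cdot)=0$.
Since $e$ is a Killing field, $h$ is independent of $x$. Thus $(h,v|_{x=0})$ is a
linearized soliton on $N$.

\emph{Step 2: the surface.} If a surface metric $\gamma$ and a function $F$ satisfy
\eqref{soliton}, then $\hat\gamma=e^F\gamma$ satisfies
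\[
\hat R=e^{-F}(R_\gamma-\Delta_\gamma F)=0,\qquad
\hat\nabla^2e^F=\tfrac12\bigl(R_\gamma+|\nabla F|_\gamma^2\bigr)\hat\gamma .
\]
For the cigar, $\hat\gamma=4|dy|^2$. By the first identity, $\delta\hat\gamma$ has
zero linearized curvature. This is Saint-Venant's condition on $\Real^2$, so
$\delta\hat\gamma$ is a Lie derivative of $\hat\gamma$, and we may assume it is
zero. Then $h=-vg_N$. By the second identity the Euclidean Hessian of $e^fv$ is
pure trace, so $e^fv$ is a linear combination of $1$, $y_1$, $y_2$ and $|y|^2$.
Since $|y|^2R=1-R$, the tensor $h$ is a linear combination of
\[
Rg_N=\tfrac12\Lie_{y\cdot\pd_y}g,\qquad y_iRg_N=-\tfrac12\Lie_{\pd_{y_i}}g,\qquad
g_N=g-\tfrac12\Lie_{x\pd_x}g .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $T=T(h)$, and let $T^\circ$ be its trace-free part on $TN$. By \eqref{T},
\[
\Delta_f\Tr T+R\Tr T=0,\qquad \Delta_fT^\circ=RT^\circ .
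\]
Lemma~\ref{liouville} gives $\Tr T=\mu R$ with $\mu\ge0$. Since $T\ge0$ and
$R\le1$, we have $|T^\circ|^2\le(\Tr T)^2\le\mu^2R$. So $u=\mu^2R-|T^\circ|^2$ is
nonnegative, and
\[
\Delta_fu+Ru=-2|\nabla T^\circ|^2-3R|T^\circ|^2 .
\]
Lemma~\ref{liouville} now gives $T^\circ=0$, that is, $T(h)=\mu T(h_0)$. By
Proposition~\ref{trivial}, $h-\mu h_0$ is trivial. This proves \eqref{decomp}, and
Example~\ref{ex} gives $\delta\Ric(\pd_x,\pd_x)=\mu R$.

If $h$ is non-essential, it is the first variation of metrics with $\det\Ric=0$.
Then $0=\delta\det\Ric=\frac14R^2\,\delta\Ric(\pd_x,\pd_x)$, so $\mu=0$.
Conversely, let $\mu=0$. Take a smooth function $\chi$ on $\Real$ with compact
support and equal to $1$ near $0$. Let $\varphi_t$ be the time-$t$ flow of
$\chi\bigl(t(|y|^2+x^2)\bigr)X$, which has compact support for each $t>0$. Then
$e^{at}\varphi_t^*g$ has first variation $h$.

For a two-sided deformation, the same result applied to $g(-t)$ gives $-\mu\ge0$.
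Hence $\mu=0$. \qed

\section{Proof of Theorem \ref{counter}}

With $\theta$ the polar angle on $N$, we have
\[
g_N=\frac{df^2}{1-R}+4(1-R)\,d\theta^2,\qquad\nabla f=(1-R)\pd_f .
\]
So, away from its axis, $M$ resembles the product of a half-plane and a circle. We
bend the edge of the half-plane into a graph of slope $p(x)$.

The unknowns are an odd function $p(x)$ and a symmetric $2$-tensor $w$. Throughout,
tensors are invariant under $O(2)$ acting on $y$ and under $x\mapsto-x$. Set
\begin{align*}
\tilde g&=g+2p\,df\,dx+p^2dx^2+w,\\
\tilde X&=(1+t)\nabla f+pR\,\pd_x+\dive w-\tfrac12\nabla\Tr w,\\
\mathcal F&=\Lie_{\tilde X}\tilde g-2\Ric(\tilde g).
\end{align*}
We will solve $\mathcal F=0$ and then show that $\tilde X$ is a gradient. The norms
we use are
\[
\|w\|_{m,\eta}=\sup_{j\in\mathbb Z}e^{-\eta|j|}\|e^{f/2}w\|_{H^m(N\times[j,j+1])},
\qquad
\|p\|_{m,\eta}=\sup_{j\in\mathbb Z}e^{-\eta|j|}\|p\|_{H^m([j,j+1])},
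\]
where $\eta$ is omitted if it is zero.

The tensor $\mathcal F$ is a smooth pointwise function of $t$, $p$, $p'$, $w$,
$\nabla w$ and $\nabla^2w$. It does not involve $p''$, because no curvature
component contains $\pd_x^2\tilde g_{xi}$. When $w=0$, discarding terms of order
$R$ leaves the flat metric $(df+p\,dx)^2+dx^2+4d\theta^2$ and its Killing field
$(1+t)\pd_f$. So in that case $\mathcal F$ and its derivatives are $O(R)$.

Now $M$ has bounded geometry, $H^2$ is an algebra in dimension three, and
$e^{f/2}R\in L^2(N)$. Hence, \emph{with $p'$ regarded as an independent variable},
$\mathcal F$ is a smooth map near $0$ from the norm $|t|+\|p\|_2+\|p'\|_2+\|w\|_4$
to the norm $\|\cdot\|_2$. This holds on each slab $N\times[j,j+1]$ separately,
uniformly in $j$.

Define the function of $x$
\[
\av w=\frac1{4\pi}\int_{N\times\{x\}}\Tr_Nw\,dA ,
\]
so that $\av\Ric=1$, and let
\[
Lw=\Delta_fw+2Rm(w),\qquad 2Rm(w)=R\bigl((\Tr_Nw)g_N-w|_{TN}\bigr).
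\]

\begin{lemma}\label{expand}
We have $\mathcal F=Lw+2(t-p')\Ric+Q(t,p,p',w)$, where $Q$ and $DQ$ vanish at $0$,
and $\av{Q(0,p,0,0)}=-p^2+O(p^3)$.
\end{lemma}

\begin{proof}
The term linear in $t$ is $2t\nabla^2f=2t\Ric$. With $\Delta_L$ the Lichnerowicz
Laplacian, DeTurck's computation shows that the term linear in $w$ is
$\Delta_Lw+\Lie_{\nabla f}w$. This equals $Lw$ by \eqref{soliton}.

The part of $\tilde g$ linear in $p$ is
$k=2p\,df\,dx=\Lie_{pf\pd_x}g-2p'f\,dx^2$. Since $\Lie_{pf\pd_x}\Ric=0$, formula
\eqref{lapse} gives $\delta\Ric(k)=p'(\Ric+R\,dx^2)$. Also
\[
\Lie_{\nabla f}k=-2p\,dR\,dx,\qquad \Lie_{pR\pd_x}g=2p\,dR\,dx+2p'R\,dx^2 .
\]
So the term linear in $p$ is $-2p'\Ric$.

For the last claim we may take $p$ constant, $t=0$ and $w=0$. Then
\[
\tilde g=\gamma+(1+p^2)\,d\tilde x^2,\qquad
\gamma=g_N-\frac{p^2}{1+p^2}\,df^2,\qquad \tilde x=x+\frac{pf}{1+p^2},
\]
and $\tilde X(\tilde x)=(p+p^3R)/(1+p^2)$. Hence
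$\mathcal F=\Lie_{\nabla f}\gamma-2\Ric(\gamma)+O(p^3R)$. The end of $\gamma$ is
asymptotic to the cylinder $(1+p^2)^{-1}df^2+4d\theta^2$. By the divergence theorem
and Gauss--Bonnet,
\[
\int_N\Tr_\gamma\bigl(\Lie_{\nabla f}\gamma-2\Ric(\gamma)\bigr)dA_\gamma
=\frac{8\pi}{\sqrt{1+p^2}}-8\pi=-4\pi p^2+O(p^4).
\]
The tensor under the trace is $O(p^2R)$, so using $g_N$ for the trace and the area
changes the integral by $O(p^4)$.
\end{proof}

\begin{lemma}\label{linear}
There is $\eta_0>0$ such that, for $0\le\eta\le\eta_0$, the operator
$L_1w=Lw-\av w\Ric$ is an isomorphism from the norm $\|\cdot\|_{4,\eta}$ to the
norm $\|\cdot\|_{2,\eta}$. Moreover $\av{L_1w}=\av w''-\av w$.
\end{lemma}

\begin{proof}
By \eqref{cigar}, $e^{f/2}L_1e^{-f/2}=\pd_x^2-A-\Pi$. Here
\[
A=-\Delta_N+\tfrac14(1+R)-2Rm
\]
is self-adjoint on $L^2(N)$, and $\Pi$ is the orthogonal projection onto
$e^{-f/2}g_N$.

On tensors pointwise orthogonal to $g_N$ we have $Rm\le0$, so $A\ge\frac14$. On
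multiples of $g_N$ we have $A=-\Delta_N+\frac14-\frac34R$. This scalar operator has
essential spectrum in $[\frac14,\infty)$, since $R\to0$, and it annihilates the
positive $L^2$ function $e^{-f/2}$. So $0$ is its lowest eigenvalue, and is simple
and isolated. Therefore $A+\Pi\ge\sigma^2$ for some $\sigma>0$.

Let $B=(A+\Pi)^{1/2}$. The operator $B^2-\pd_x^2$ is inverted by convolution with
$\frac12B^{-1}e^{-|x|B}$, whose norm on $L^2(N)$ is at most
$e^{-\sigma|x|}/(2\sigma)$. This inverse is bounded in $\|\cdot\|_{0,\eta}$ for
$\eta\le\eta_0=\sigma/2$. Interior elliptic estimates on slabs give the higher
norms. The last claim follows from
$\Delta_fu+Ru=u_{xx}+\dive_N(\nabla_Nu+u\nabla f)$ with $u=\Tr_Nw$.
\end{proof}

By Lemma~\ref{expand}, $\mathcal F=0$ follows from the system
\begin{equation}\label{system}
L_1w=-Q(t,p,p',w),\qquad p'=t+\tfrac12\av w .
\end{equation}

\begin{proposition}\label{solve}
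For small $t\ge0$, the system \eqref{system} has a solution with
$\|p\|_2+\|p'\|_2+\|w\|_4=O(\sqrt t)$ which is smooth on $M\times[0,\eps)$. At
$t=0$ it satisfies $\pd_tp=x$ and $\pd_tw=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: existence for $t>0$.} The first equation in \eqref{system} implies
$\av w=(1-\pd_x^2)^{-1}\av Q$. Given the first equation, the second is therefore
equivalent to
\[
p'=t-\tfrac12p^2+S,\qquad
S=\tfrac12(1-\pd_x^2)^{-1}\bigl(\av Q+p^2-2(pp')'\bigr).
\]
Like $Q$, the map $S(t,p,p',w)$ is smooth and vanishes at $0$ together with its
derivative. By Lemma~\ref{expand}, $\|S(0,p,0,0)\|_2=O(\|p\|_2^3)$.

Write $t=\kappa^2/2$ and $p=p_0+q$, where $p_0=\kappa\tanh(\kappa x/2)$ solves
$p_0'=t-\frac12p_0^2$. The equation for $q$ is $q'+p_0q=S-\frac12q^2$. For even
$r$, the odd solution of $q'+p_0q=r$ is
\[
q(x)=\int_0^x\frac{\cosh^2(\kappa s/2)}{\cosh^2(\kappa x/2)}\,r(s)\,ds .
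\]
The kernel is at most $4e^{-\kappa|x-s|}$, so $\sup|q|\le C\kappa^{-1}\|r\|_0$. The
equation then gives $\kappa\|q\|_2+\|q'\|_2\le C\|r\|_2$. Consider the map
\[
\Psi(q,w)=\Bigl((\pd_x+p_0)^{-1}\bigl(S-\tfrac12q^2\bigr),\ -L_1^{-1}Q\Bigr)
\]
on the ball
\[
\|(q,w)\|_*:=\kappa\|q\|_2+\|q'\|_2+\kappa^{1/2}\|w\|_4\le\kappa^{9/4}.
\]
At the center, $S=O(\kappa^3)$ and $Q=O(\kappa^2)$, so
$\|\Psi(0)\|_*=O(\kappa^{5/2})$. Throughout the ball,
\[
\|p\|_2=O(\kappa),\qquad\|q\|_2\le\kappa^{5/4},\qquad
t+\|p'\|_2+\|w\|_4=O(\kappa^{7/4}).
\]
Hence $DQ$ and $DS$ are $O(\kappa)$. As $S$ has no term quadratic in $p$ alone, its
partial derivative in $p$ is $O(\kappa^{7/4})$. It follows that
\begin{align*}
\|D\Psi(\dot q,\dot w)\|_*
&\le C\bigl(\kappa^{5/4}\|\dot q\|_2+\kappa\|\dot q'\|_2+\kappa\|\dot w\|_4\bigr)
+C\kappa^{3/2}\bigl(\|\dot q\|_2+\|\dot q'\|_2+\|\dot w\|_4\bigr)\\
&\le C\kappa^{1/4}\|(\dot q,\dot w)\|_* .
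\end{align*}
For small $\kappa$, then, $\Psi$ is a contraction with a fixed point in the interior
of the ball. By the implicit function theorem, this point depends smoothly on
$\kappa>0$.

\emph{Step 2: smoothness at $t=0$.} Fix $K\ge1$ and put $\eta=\eta_0/K$. Let
$p_k=\pd_t^kp$, $w_k=\pd_t^kw$, and
\[
n_k=\|p_k\|_{2,k\eta}+\|p_k'\|_{2,k\eta}+\|w_k\|_{4,k\eta},\qquad1\le k\le K.
\]
These numbers are finite for $t>0$ by Step~1. We show by induction that they stay
bounded as $t\to0$. Differentiate \eqref{system} $k$ times. Since $p_k(0)=0$ and
$\eta>0$, integrating the second equation gives
\[
n_k\le C_\eta(1+\|w_k\|_{4,k\eta}).
\]
Since $DQ=O(\kappa)$ on every slab, the first equation and Lemma~\ref{linear} give
\[
\|w_k\|_{4,k\eta}\le C\kappa(1+n_k)+C\|r_k\|_{2,k\eta}.
\]
Here $r_1=0$, and $r_k$ is a sum of multilinear terms in $t$-derivatives of orders
less than $k$ that add up to $k$. The exponential weights multiply, so
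$\|r_k\|_{2,k\eta}$ is bounded by the induction hypothesis. For small $\kappa$ we
absorb the term $\kappa n_k$ and obtain a bound for $n_k$.

Since $K$ is arbitrary, all $t$-derivatives stay bounded on each slab. So the
solution extends smoothly in $t$ to $t=0$, with value zero. The case $k=1$ also
gives $w_1\to0$, and hence $p_1\to x$.

Finally, the first equation in \eqref{system} is a quasilinear elliptic system for
$w$, with principal part close to $\Delta$. By the second, $p'$ is as regular as
$w$. Interior estimates on slabs therefore raise the spatial regularity one
derivative at a time. The same argument applies to the linear systems for
$(p_k,w_k)$, uniformly as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $g(t)=\tilde g$ be given by Proposition~\ref{solve}. It is uniformly
$O(\sqrt t)$-close to $g$ in $C^2$, hence complete, and
$\Lie_{\tilde X}\tilde g=2\widetilde{\Ric}$. We claim that
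$\xi=\tilde g(\tilde X,\cdot)$ is closed.

The contracted Bianchi identity gives
$\tilde\Delta\xi=-\widetilde{\Ric}(\tilde X)$, while
$\Lie_{\tilde X}\xi=2\widetilde{\Ric}(\tilde X)$. So $\xi$ is annihilated by
$-(dd^*+d^*d)+\Lie_{\tilde X}$, where $d^*$ is taken for $\tilde g$. The same then
holds for $\omega=d\xi$. We expand this equation using the Weitzenb\"ock formula
and $\tilde\nabla\xi=\widetilde{\Ric}+\frac12\omega$. The Ricci terms cancel, as do
the terms quadratic in $\omega$, leaving
\[
\tilde\Delta\omega+\tilde\nabla_{\tilde X}\omega+2\tilde{\mathcal R}\omega=0,
\]
where $\tilde{\mathcal R}$ is the curvature operator. Invariance under the
reflections in $O(2)$ forces $\omega|_{TN}=0$, and the curvature operator of $g$
annihilates such forms. Therefore
\[
(\tilde\Delta+\tilde X)|\omega|^2\ge-C\sqrt t\,|\omega|^2 .
\]
Also $\xi=(1+t)(df+p\,dx)+O(e^{-f/2})$ in $C^1$, so $|\omega|^2\le Ce^{-f}$.

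The function $b=e^{-f/2}\cosh(x/4)$ satisfies $\Delta_fb\le-\frac3{16}b$ and
$|\nabla b|+|\nabla^2b|\le Cb$. Hence $(\tilde\Delta+\tilde X)b\le-\frac18b$ for
small $t$. The ratio $|\omega|^2/b$ tends to zero at infinity. At a point where it
attained a positive maximum $m$, we would have
\[
0\ge(\tilde\Delta+\tilde X)(|\omega|^2-mb)\ge(\tfrac18-C\sqrt t)\,mb>0 .
\]
So $\omega=0$, as claimed.

Define $f(t)$ by $df(t)=\xi$ and by vanishing at the origin. Then $(g(t),f(t))$ is
a smooth deformation of $(g,f)$. The field $\pd_\theta$ is Killing for every $t$.
By symmetry $\tilde X$ vanishes at the origin, so by Theorem~\ref{known} the scalar
curvature attains its maximum there. Thus the circle symmetry conditions hold.
Finally, by Proposition~\ref{solve},
\[
g'(0)=2x\,df\,dx=-2f\,dx^2+\Lie_{xf\pd_x}g .
\]
So $\mu=1$, and $g'(0)$ is essential by Theorem~\ref{main}.
\end{proof}

\end{document}
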